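\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\J}{\mathcal{J}}

\title{Multistage Knapsack with Arbitrary Change Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system that is re-optimized over time pays for every change it makes. In multistage knapsack problems a set of items is packed at each stage, and the profit of the packings is traded against the cost of inserting and removing items. The known approximation schemes assume that these change costs are at most a constant times the profit of the item in any single stage. Without this assumption no constant ratio is possible, but the hard instances let the weight of an item vary over time.

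We show that when items keep their weights, the assumption can be removed. We give a deterministic PTAS for an unbounded time horizon in which capacities, profits, gains and change costs all vary arbitrarily. Unsplittable Flow on a Path and Generalized Incremental Knapsack are special cases. The scheme extends to a constant number of bins, and to a constant number of dimensions provided the weights of each item are within a constant factor of one another. We prove that neither the bound on the bins nor the condition on the weights can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

Decisions about the use of a limited resource are rarely made only once. Supply and demand drift, and an allocation that is good today has to be revised tomorrow. When revisions are cheap, it is enough to plan a few steps ahead. When they are expensive, a decision may pay off only after a long time, and the planner must reason about the whole horizon.

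Consider a cloud provider that decides every hour which virtual machines to host. The available capacity changes from hour to hour, and so does the payment offered for each machine. Installing or evicting a machine has a price. One machine may recover this price within an hour, while another needs a month and earns nothing at night. The size of a machine, on the other hand, is part of its specification and does not change.

The multistage model of Gupta et al.~\cite{GTW} and Eisenstat et al.~\cite{EMS} captures such settings. Bampis et al.~\cite{BET} gave a PTAS for Multistage Knapsack, in which gains reward the similarity of consecutive packings. Fairstein et al.~\cite{FKNR} added change costs, multiple bins and multiple dimensions. Their PTAS requires every change cost of an item to be at most a constant times its profit in \emph{every} stage. This is the regime of cheap revisions: for example, an item that earns nothing in one stage cannot have any change cost. They also showed that the unrestricted problem has no constant approximation ratio.

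That hardness proof gives each item an unrelated weight in each stage, so it says nothing about items of a fixed size. In this paper we show that for such items a near-optimal solution can be found regardless of the change costs.

\subsection{Problem Definition}\label{sec:definition}

We use the Generalized Multistage $d$-Knapsack problem ($d$-GMK) of~\cite{FKNR}. There are $T$ stages and a set $I$ of $n$ items. Each stage has $d$ \emph{multiple knapsack constraints}, each of which consists of a weight function on $I$ and a set of bins with capacities. A set $S\subseteq I$ is \emph{feasible at stage $t$} if, for each of the $d$ constraints of the stage, $S$ can be assigned to the bins without exceeding any capacity. (A stage with fewer constraints is padded with bins of ample capacity.)

A solution is a sequence $(S_t)_{t=1}^T$ of feasible sets, together with their assignments. With $S_0=S_{T+1}=\emptyset$, the goal is to maximize
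\begin{equation}\label{eq:objective}
\sum_{t=1}^T\sum_{i\in S_t}p_t(i)
+\sum_{t=2}^T\Big(\sum_{i\in S_{t-1}\cap S_t}g^+_{i,t}+\sum_{i\notin S_{t-1}\cup S_t}g^-_{i,t}\Big)
-\sum_{t=1}^T\Big(\sum_{i\in S_t\setminus S_{t-1}}c^+_{i,t}+\sum_{i\in S_t\setminus S_{t+1}}c^-_{i,t}\Big).
\end{equation}
The profits $p$, the gains $g^\pm$ and the change costs $c^\pm$ are non-negative rationals.

An instance is \emph{stationary} if the $j$-th constraint of every stage uses the same weight function $w_j$, whose values are positive integers. Everything else may depend on the stage, including the number of bins and their capacities. The \emph{skew} of a stationary instance is $\max_{i,j,j'}w_j(i)/w_{j'}(i)$. It compares the weights of one item in different dimensions and places no restriction on the weights of different items. For $d=1$ the skew is $1$.

Two known problems are stationary instances with $d=1$, one bin per stage and no gains.
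\begin{itemize}
\item In \emph{Unsplittable Flow on a Path} (UFP) every item is \emph{rigid}: it has an interval $[a,b]$ and a value $v$, and it is either packed throughout $[a,b]$ or not at all. To express this, give the item profit $v$ at stage $b$ and insertion cost $v$ at every stage other than $a$, and set its other data to zero. A maximal interval in which the item is packed then has value $v$ if it starts at $a$ and contains $b$, and value at most $0$ otherwise.
\item In \emph{Generalized Incremental Knapsack} an item inserted at stage $t$ earns $v_{i,t}$ and must stay until stage $T$. Give it profit $v_i=\max_t v_{i,t}$ at stage $T$ and set $c^+_{i,t}=v_i-v_{i,t}$.
\end{itemize}

\subsection{Our Results}\label{sec:results}

Our main result makes no assumption on the objective function.

\begin{theorem}\label{thm:main}
For any fixed $d,\beta\in\mathbb N$ and $\rho\ge1$ there is a deterministic PTAS for stationary $d$-GMK with at most $\beta$ bins per constraint and skew at most $\rho$.
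\end{theorem}

To our knowledge, no approximation scheme was known even for $d=\beta=1$. That case contains the PTAS for UFP, a long-standing problem settled by Grandoni, M\"omke and Wiese~\cite{GMW22}. We do not use their result, so we obtain a new and short proof of it. The same case gives a PTAS for Generalized Incremental Knapsack, for which Faenza et al.~\cite{FSZ} gave a $(\frac12-\epsilon)$-approximation and a quasi-PTAS. The exponent of our running time grows very fast with $1/\epsilon$. Some dependence is unavoidable, since UFP has no efficient PTAS unless $W[1]=FPT$~\cite{Wiese}.

Theorem~\ref{thm:main} has three assumptions on the constraints that the PTAS of~\cite{FKNR} for small change costs does not need. With arbitrary change costs none of them can be dropped. Without stationarity there is no constant ratio unless $NP=ZPP$, even for $d=\beta=1$~\cite{FKNR}. The next two theorems deal with the skew and the number of bins.

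\begin{theorem}\label{thm:skew}
Stationary $2$-GMK with one bin per constraint and unbounded skew is APX-hard.
\end{theorem}

\begin{theorem}\label{thm:bins}
Under the Exponential Time Hypothesis (ETH), there is no PTAS for stationary $1$-GMK with an unbounded number of bins.
\end{theorem}

The schemes of~\cite{BET,FKNR} cut the horizon into blocks of constant length. This fails when different items need very different amounts of time to recover their costs. We cut the horizon recursively instead. The difficulty is that a sub-instance depends on the sets packed at its two ends, and there are exponentially many such sets. We overcome this with three ideas.

First, a sub-instance may be solved for the \emph{wrong} boundary sets. An item whose true state at the boundary is different receives capacity throughout the sub-instance, and follows its own best schedule there. If value is measured relative to the optimum without capacities, this correction loses nothing. It only uses capacity.

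Second, we obtain a polynomial family of boundary sets from \emph{prices}. For each interval and each amount $\delta$ of spare capacity, a linear program sets a price for every stage, such that the small items that want to be packed at these prices fit in $\delta$. These items, together with a constant number of large ones, form the boundary sets.

Third, we measure time by price. What a small item gains by departing from its preferred schedule is at most its weight times the price of the stages involved. Value is thus bounded by area, and the total area turns out to be a constant multiple of the optimum. This leaves a purely geometric problem about intervals, in which we may discard a small fraction of the area.

\subsection{Related Work}\label{sec:related}

The multistage model was first studied for matroids and matchings~\cite{GTW} and for facility location~\cite{EMS}. The works closest to ours within this model are~\cite{BET,FKNR}, discussed above.

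Bansal et al.~\cite{BCES} gave a quasi-PTAS for UFP with quasi-polynomially bounded data. In polynomial time, the ratios $7+\epsilon$~\cite{BSW}, $2+\epsilon$~\cite{AGLW} and $\frac53+\epsilon$~\cite{GMWZ18} were among the steps that led to the PTAS of~\cite{GMW22}. In UFP every item has one possible schedule, whereas here it has $2^T$. Not every kind of flexibility preserves the PTAS: UFP with time windows is APX-hard~\cite{AGHTW}.

We use several ideas from this line of work. Giving up a little value to create spare capacity, and dividing the horizon by the amount of spare capacity, are due to Grandoni, M\"omke, Wiese and Zhou~\cite{GMWZ17,GMWZ18}; see also~\cite{GMW21}. Lemma~\ref{lem:slack} is a version of their slack lemma, and we prove it with the covering argument of Bar-Noy et al.~\cite{BBFNS}. The proof of Lemma~\ref{lem:hierarchy} uses the rounding of monotone profiles to few steps, as in~\cite{BCES}, and randomly shifted grids, as in~\cite{Arora}.

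\paragraph*{Organization.}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:ptas}, and Theorems~\ref{thm:skew} and~\ref{thm:bins} in Section~\ref{sec:hardness}. Appendix~\ref{app:omitted} contains the proof of the slack lemma.

\section{Approximation Scheme for Stationary $d$-GMK}\label{sec:ptas}

Section~\ref{sec:plans} introduces \emph{plans}, which are recursive descriptions of solutions. Section~\ref{sec:algorithm} gives an algorithm that does as well as any \emph{admissible} plan. Sections~\ref{sec:slack}--\ref{sec:general} show that some admissible plan is nearly optimal.

All intervals of stages are sets of integers. In particular $(a,b)=\{a+1,\dots,b-1\}$, and we call $a$ and $b$ its \emph{ends}. A \emph{window} is a non-empty set of this form. A \emph{run} of a set of integers is a maximal interval contained in it.

The \emph{size} of item $i$ is $s(i)=\max_j w_j(i)$, so $s(i)/\rho\le w_j(i)\le s(i)$. The item is \emph{$\delta$-small} if $s(i)\le\delta$, and \emph{$\delta$-large} otherwise. Sizes and weights of multisets are counted with multiplicity. Let $C_{t,j}$ be the total capacity of the bins of constraint $j$ at stage $t$.

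\begin{observation}\label{obs:pack}
If the $\delta$-large items of $S$ are feasible at stage $t$, and $w_j(S)+\beta\delta\le C_{t,j}$ for all $j$, then $S$ is feasible at stage $t$.
\end{observation}

Indeed, the small items can be added greedily, since some bin always has residual capacity at least $\delta$.

Next we separate the objective by items. For $t\in[0,T]$, treating undefined data as zero, let
\begin{align*}
r_{i,t}(0,0)&=0, & r_{i,t}(0,1)&=p_{t+1}(i)-c^+_{i,t+1}-g^-_{i,t+1},\\
r_{i,t}(1,0)&=-c^-_{i,t}-g^-_{i,t+1}, & r_{i,t}(1,1)&=p_{t+1}(i)+g^+_{i,t+1}-g^-_{i,t+1}.
\end{align*}
For a \emph{schedule} $D\subseteq[T]$ with indicator vector $x$, let $f_i(D)=\sum_{t=0}^T r_{i,t}(x_t,x_{t+1})$. Then \eqref{eq:objective} equals $\sum_i f_i(\{t: i\in S_t\})$ plus the non-negative constant $\sum_{i,t}g^-_{i,t}$. It therefore suffices to approximate the first sum. From now on we call it the \emph{value} of the solution, and denote its maximum by $\OPT$.

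The value $f_i(D)$ is the sum of the values of the runs of $D$. Since $r_{i,t}(1,1)+r_{i,t}(0,0)\ge r_{i,t}(0,1)+r_{i,t}(1,0)$, the function $f_i$ is supermodular:
\[
f_i(D\cup D')+f_i(D\cap D')\ge f_i(D)+f_i(D').
\]

\subsection{Plans}\label{sec:plans}

For $0\le a<b\le T+1$ and $y,y'\in\{0,1\}$, let $F_i(a,b;y,y')$ be the maximum of $\sum_{t=a}^{b-1}r_{i,t}(x_t,x_{t+1})$ over all binary sequences with $x_a=y$ and $x_b=y'$. For $A,B\subseteq I$ let
\[
F(a,b;A,B)=\sum_{i\in I}F_i\big(a,b;\mathbf 1_{i\in A},\mathbf 1_{i\in B}\big),
\qquad F^*=F(0,T+1;\emptyset,\emptyset).
\]
These are optimal values in the absence of capacities. They are found by longest path computations.

\begin{definition}\label{def:plan}
A \emph{plan} is a rooted tree. Each node $\nu$ has a window $(a,b)$, \emph{boundary sets} $A,B\subseteq I$, a \emph{threshold} $\delta_\nu\ge0$, and \emph{cut points} $t_1<\dots<t_{k-1}$ in $(a,b)$, where $k\ge2$. A set $X_h\subseteq I$ is attached to each cut point $t_h$. Put $t_0=a$, $t_k=b$, $X_0=A$ and $X_k=B$.

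The sets $(t_{h-1},t_h)$ are the \emph{pieces} of $\nu$, and $\nu$ has one child for each non-empty piece, with that piece as its window. If this child has boundary sets $A',B'$, then the items of $(A'\triangle X_{h-1})\cup(B'\triangle X_h)$ are \emph{reserved} at the child. The root has window $(0,T+1)$, empty boundary sets and no reserved items. The \emph{regret} of $\nu$ is
\[
F(a,b;A,B)-\sum_{h=1}^k F(t_{h-1},t_h;X_{h-1},X_h),
\]
and the regret $\reg(\Pi)$ of a plan $\Pi$ is the sum of the regrets of its nodes.
\end{definition}

Each stage $t$ is a cut point of exactly one node $\nu(t)$. The \emph{charge} $\Gamma_t$ is the multiset sum of the set attached to $t$ and the reserved sets of all nodes whose windows contain $t$. These nodes are $\nu(t)$ and its ancestors.

\begin{lemma}\label{lem:realize}
Given a plan $\Pi$, one can compute in polynomial time sets $S_t\subseteq\Gamma_t$, $t\in[T]$, of value at least $F^*-\reg(\Pi)$.
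\end{lemma}

\begin{proof}
The \emph{deficit} of item $i$ in a binary sequence $x_a,\dots,x_b$ is
\[
F_i(a,b;x_a,x_b)-\sum_{t=a}^{b-1}r_{i,t}(x_t,x_{t+1})\ \ge\ 0.
\]
Going up the tree, we construct for each node a sequence of sets $S_a=A,\dots,S_b=B$ whose total deficit is at most the total regret of the subtree.

Take the sequence of a child with window $(t_{h-1},t_h)$. For each item reserved at the child, replace its sequence by an optimal one for the end states given by $X_{h-1}$ and $X_h$. Its deficit becomes zero. Every other item already has these end states and is left unchanged. Thus the total deficit on this piece does not increase. On an empty piece, the sequence $X_{h-1},X_h$ has deficit zero.

The sequences of the pieces now agree at the cut points. The total deficit of their concatenation is the sum of their deficits plus the regret of the node, as required. An item enters $S_t$ only through the set attached to $t$, or by being reserved at a node whose window contains $t$.
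\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

Let $\Delta$ consist of $0$ and the powers of two in $[1,s(I)]$. For a window $R\subseteq[T]$ and a positive $\delta\in\Delta$, the \emph{prices} of $(R,\delta)$ are a fixed minimizer $\lambda\in\mathbb R_{\ge0}^R$ of
\[
\delta\,\lambda(R)+\sum_{i:\ s(i)\le\delta}\ \max_{D\subseteq R}\big(f_i(D)-s(i)\lambda(D)\big),
\qquad\text{where }\lambda(D)=\sum_{t\in D}\lambda_t .
\]
Each inner maximum is a longest path problem in an acyclic graph, so $\lambda$ is found by a linear program of polynomial size.

By supermodularity, the sets attaining the maximum for item $i$ are closed under union and intersection. Let $Z_i$ be the smallest and $\bar Z_i$ the largest of them. Both are computable in polynomial time. The optimality of $\lambda$ under a small increase or decrease of $\lambda_t$ gives
\begin{equation}\label{eq:prices}
s(\{i: t\in Z_i\})\le\delta\ \text{ for all }t\in R,
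\qquad
s(\{i: t\in\bar Z_i\})\ge\delta\ \text{ whenever }\lambda_t>0 .
\end{equation}
For $\delta$-large items we put $Z_i=\bar Z_i=\emptyset$. For $\delta=0$ all items are large, and we put $\lambda=0$.

An \emph{$N$-template} is a set $\{i:t\in Z_i\}\cup L$, for some pair $(R,\delta)$, some $t\in R$ and some $L\subseteq I$ with $|L|\le N$. For fixed $N$ there are polynomially many templates.

\begin{definition}
A plan is \emph{$N$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every node $\nu$ has at most $N$ pieces, and its boundary sets are $N$-templates. Its threshold is in $\Delta$ and is at least that of its parent. Its reserved items are $\delta_\nu$-small.
\item[(A2)] For every stage $t$, with $\delta=\delta_{\nu(t)}$, the charge $\Gamma_t$ has at most $N$ items that are $\delta$-large, and they are feasible at $t$. Its $\delta$-small items have total size at most $N\delta$. Moreover, $w_j(\Gamma_t)+(\beta+1)\delta\le C_{t,j}$ for all $j$.
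\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dp}
For fixed $N$, one can compute in polynomial time a feasible solution whose value is at least $F^*-\reg(\Pi)$ for every $N$-admissible plan $\Pi$.
\end{lemma}

\begin{proof}
Let $M=(n+1)(T+1)$ and $w(i)=(w_j(i))_{j=1}^d$. Let $\lceil\cdot\rceil_\delta$ round each coordinate up to a multiple of $\delta/M$, and let $\mathcal G_\delta$ be the set of vectors in $[0,(N+1)\delta]^d$ whose coordinates are such multiples. For $\delta=0$ only the zero vector occurs.

Consider a plan satisfying (A1). Label the root with the zero vector. Label any other node $\nu$, with parent $\nu'$ and threshold $\delta$, with
\[
u_\nu=\lceil u_{\nu'}\rceil_\delta+\sum_{i\text{ reserved at }\nu}\lceil w(i)\rceil_\delta .
\]
For a stage $t$ with attached set $X$ and $\delta=\delta_{\nu(t)}$, let $L_t$ be the set of $\delta$-large items of $X$. By (A1) these are all the $\delta$-large items of $\Gamma_t$. Let $u_t=u_{\nu(t)}+\sum_{i\in X\setminus L_t}\lceil w(i)\rceil_\delta$. Call the plan \emph{verified} if for every $t$ the set $L_t$ has at most $N$ items and is feasible at $t$, and
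\[
u_t\in\mathcal G_\delta,\qquad w_j(L_t)+u_{t,j}+\beta\delta\le C_{t,j}\quad\text{for all }j .
\]
The vector $u_t$ is obtained from the weight of the small items of $\Gamma_t$ by at most $M$ roundings, each of which adds at most $\delta/M$. Hence every admissible plan is verified. By Observation~\ref{obs:pack}, Lemma~\ref{lem:realize} turns every verified plan into a feasible solution.

We find a verified plan of minimum regret by dynamic programming. A state consists of the window, boundary sets, threshold $\delta$ and label of a node. The label lies in $\mathcal G_\delta$, so there are polynomially many states. The conditions on a subtree depend on the rest of the plan only through the state of its root.

We process the states by increasing window length. For each state we enumerate the cut points, the states of the children, and a pair $(L_t,u_t)$ for each cut point, subject to the conditions above. There are polynomially many choices. It remains to choose the attached sets so as to minimize the regret of the node.

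Each item has at most $2^N$ patterns of membership in these sets. We forbid a pattern if it disagrees with the sets $L_t$, or if it reserves the item at a child whose threshold is below its size. The regret is a sum over the items. The enumerated labels impose at most $2dN$ equations. After scaling, each equation says that non-negative integer contributions of the items add up to a given integer, which is at most $(N+1)M$. A table indexed by a prefix of the items and by the partial sums solves this problem exactly in polynomial time.
\end{proof}

The scheme is summarized in Algorithm~\ref{alg:main}. The constant $N=N(\epsilon,\beta,\rho)$ is determined by the analysis.

\begin{algorithm}[ht]
\DontPrintSemicolon
For every window $R\subseteq[T]$ and every $\delta\in\Delta$, compute the prices and the sets $Z_i$.\;
List all $N$-templates.\;
Find a verified plan of minimum regret, as in Lemma~\ref{lem:dp}.\;
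Convert it to sets $S_t$ by Lemma~\ref{lem:realize}, and pack them by Observation~\ref{obs:pack}.\;
\caption{Arbitrary Change Costs}\label{alg:main}
\end{algorithm}

\subsection{Slack and Regions}\label{sec:slack}

Fix $\epsilon\in(0,1)$ and let $q=1+\lceil7/\epsilon\rceil$. Let $G$ be a power of two with $G\ge\rho(18q+\beta+1)$, and let $K=qG^{2q}$. The next lemma is proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:slack}
There are a feasible solution $(S^*_t)_{t=1}^T$ of value $f^*\ge(1-\frac5{q-1})\OPT$ and thresholds $\delta(t)\in\Delta$, $t\in[T]$, with the following properties.
\begin{enumerate}
\item[(a)] If $\delta(t)<\delta(t')$, then $G\delta(t)\le\delta(t')$.
\item[(b)] $w_j(S^*_t)+(18q+\beta+1)\delta(t)\le C_{t,j}$ for all $t$ and $j$.
\item[(c)] At most $K$ items of $S^*_t$ are $\delta(t)$-large, and the others have total size at most $K\delta(t)$.
\item[(d)] If $\delta(t)<\delta(t')$, then the $\delta(t')$-small items of $S^*_t$ have total size at most $2q\,\delta(t')$.
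\end{enumerate}
\end{lemma}

A \emph{region} $R$ with threshold $\delta_R$ is a maximal interval of stages with $\delta(t)\ge\delta_R$ that contains a stage with $\delta(t)=\delta_R$. The stages of $R$ with $\delta(t)=\delta_R$ are its \emph{own} stages. The runs of the remaining stages of $R$ are again regions, which we call its \emph{children}. The regions thus form a tree with root $[T]$, and each stage is an own stage of exactly one region.

Let $\lambda_R$ be the prices of $(R,\delta_R)$. They are computed separately for each region, and the same item may raise the prices of many nested regions. Nevertheless, their total is small.

\begin{lemma}\label{lem:total-price}
$\sum_R\delta_R\,\lambda_R(R)\le2\,\OPT$, where the sum is over all regions.
\end{lemma}

\begin{proof}
Fix a region $R$ with $\delta=\delta_R>0$, and let $\lambda=\lambda_R$. Give each run of $\bar Z_i$ the size $s(i)$. By \eqref{eq:prices}, these runs have total size at least $\delta$ at every stage with a positive price. Take an inclusion-minimal subfamily with this property, and let $D^R_i$ be the union of its runs that belong to item $i$.

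The subfamily has total size at most $4\delta$ at any stage $t$. Indeed, each of its runs through $t$ contains a witness stage at which the other runs have total size less than $\delta$. The runs through $t$ whose witnesses are at most $t$ all contain the largest of these witnesses, so their total size is at most $2\delta$. The other side is symmetric.

The set $D^R_i$ is a union of runs of the maximizer $\bar Z_i$, and replacing it by a subset cannot improve $\bar Z_i$. Hence
\begin{equation}\label{eq:subset}
f_i(D_i^R)-f_i(D)\ge s(i)\,\lambda(D^R_i\setminus D)\qquad\text{for all }D\subseteq D^R_i .
\end{equation}

Start with empty schedules $D_i$. Visit the regions with positive thresholds, ancestors first, and at region $R$ add $D^R_i$ to $D_i$ for every $i$. Just before this step, only ancestors of $R$ have contributed to the stages of $R$. By (a), their total size at each such stage is at most $4\delta/(G-1)\le\delta/2$. By supermodularity and \eqref{eq:subset}, the step increases the value by at least
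\[
\sum_i\big(f_i(D^R_i)-f_i(D^R_i\cap D_i)\big)
\ \ge\ \sum_i s(i)\big(\lambda(D^R_i)-\lambda(D_i\cap R)\big)
\ \ge\ \tfrac12\,\delta\,\lambda(R).
\]
At the end, each stage $t$ holds $\delta(t)$-small items of total size at most $5\delta(t)$. By (b) and Observation~\ref{obs:pack} the schedules form a feasible solution, so their value is at most $\OPT$.
\end{proof}

\subsection{Cutting the Time Horizon}\label{sec:cutting}

This section is purely geometric. Consider points $0,\dots,m$, where $m\ge2$, with real positions $\pi_0\le\dots\le\pi_m$. The \emph{length} of $J=(a,b)$ is $|J|=\pi_b-\pi_a$. Let $\J$ be a finite family of windows contained in $(0,m)$, with repetitions allowed. Each $J\in\J$ has positive length and a size $s(J)>0$, and its \emph{area} is $s(J)|J|$. The \emph{load} of a point is the total size of the members containing it.

A \emph{hierarchy} is a tree of windows and cut points as in Definition~\ref{def:plan}, with root window $(0,m)$. The \emph{owner} of $J$ is the highest node that has a cut point in $J$. The window of the owner contains $J$. The \emph{extension} $\hat J$ is the smallest window containing $J$ whose ends are cut points or ends of the owner. We say that $J$ \emph{touches} the pieces of its owner that lie between the ends of $\hat J$.

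\begin{lemma}\label{lem:hierarchy}
For every $\eta\in(0,1)$ there is a constant $N_\eta$ with the following property. If all loads are at most $H$, then there are a hierarchy with at most $N_\eta$ pieces per node and a subfamily $\J'\subseteq\J$ such that:
\begin{enumerate}
\item[(i)] $\J'$ has at least a $1-\eta$ fraction of the area of $\J$;
\item[(ii)] every non-empty piece touched by $J\in\J'$ has length at most $\eta|J|$;
\item[(iii)] for every point $y$, the members $J\in\J'$ with $y\in\hat J\setminus J$ have total size at most $\eta H$.
\end{enumerate}
\end{lemma}

The depth of the hierarchy is unbounded, so the main issue is to keep the errors in (iii) from accumulating. Each error at $y$ will be charged to windows that contain $y$.

\begin{proof}
Let $\tau\ge8/\eta$ be a power of two. The \emph{scale} of $J$ is the power of two $z$ with $z\le|J|<2z$. The family $\J'$ consists of the members that are not discarded below.

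\emph{Classes.} Split $\J$ by the residue of $\lfloor\log_{\tau^4}|J|\rfloor$ modulo $\tau$, and discard the part of least area. This loses at most a $1/\tau$ fraction of the area. The rest falls into finitely many classes $\J_1,\J_2,\dots$, where the lengths in $\J_c$ are at least $\ell_c$ and less than $\ell_{c-1}/\tau^4$. Here $\ell_c=\ell_0\tau^{-4\tau c}$, and $\ell_0>\tau^4(\pi_m-\pi_0)$ is a suitable power of two.

\emph{Grids.} For each class $c$, place on the real line a grid of spacing $\ell_c/\tau$ with a uniformly random shift. A point $y\in(0,m)$ is \emph{$c$-marked} if the real interval $[\pi_{y-1},\pi_{y+1}]$ contains a grid value. Almost surely no grid value is a position, and then each grid value marks at most two points. A window $(a,b)$ contains a $c$-marked point if and only if $[\pi_a,\pi_b]$ contains a grid value.

Discard $J\in\J_c$ if it contains a $c'$-marked point for some $c'<c$. This has probability at most $\sum_{c'<c}\tau|J|/\ell_{c'}\le2/\tau^3\le1/\tau$. Fix shifts for which this step loses at most a $1/\tau$ fraction of the area.

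\emph{Cut points.} We define sets $\{0,m\}=U_0\subseteq U_1\subseteq\cdots$. To obtain $U_c$, first add the $c$-marked points to $U_{c-1}$. Call the windows between consecutive points of the resulting set \emph{cells}. Each cell has length at most $\ell_c/\tau$.

For each cell and each scale $z$, the members of $\J_c$ of scale $z$ whose right ends lie in the cell form a \emph{right group}. Left groups are defined and treated symmetrically. Each member of $\J_c$ is in at most two groups.

Consider a non-empty right group of scale $z$ and total size $\mu$. Its members are longer than the cell, so a member contains a point $y$ of the cell if and only if its right end exceeds $y$. Let $\mu(y)$ be the total size of the members whose right ends are at most $y$. Call a point $y$ of the cell \emph{light} for the group if the members of later classes that contain $y$ have total area at most $\mu z/\tau^3$. We do the following.
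\begin{itemize}
\item For each $h=1,\dots,\tau^2$, add to $U_c$ the first light point $y_h$ of the cell with $\mu(y_h)\ge h\mu/\tau^2$, if there is one. Discard the members of later classes that contain $y_h$.
\item Let $y^*$ be the first point of the cell with $\mu(y^*)\ge(1-1/\tau)\mu$. Discard the members of the group whose right ends exceed $y^*$.
\end{itemize}
These steps discard area at most $\mu z/\tau$ and $2\mu z/\tau$, respectively, and the group has area at least $\mu z$. Over all groups we lose at most a $6/\tau$ fraction of the area. The total loss is at most an $8/\tau$ fraction, which proves (i).

\emph{The hierarchy.} For $c=1,2,\dots$, cut each window between consecutive points of $U_{c-1}$ at the points of $U_c$ that it contains, if there are any. After the last class, cut the remaining windows one point at a time.

A window between consecutive points of $U_{c-1}$ has length at most $\ell_{c-1}/\tau$, so it contains at most $2(\tau^{4\tau}+1)$ points that are $c$-marked. Each cell has at most $8\tau\log_2\tau$ groups, and each group adds at most $\tau^2$ points. Hence the number of pieces of a node is bounded in terms of $\eta$.

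A member of $\J'\cap\J_c$ contains a $c$-marked point and no point of $U_{c-1}$. Its owner is therefore cut by $U_c$, and the non-empty pieces of the owner have length at most $\ell_c/\tau$. This proves (ii).

\emph{The error.} Fix a point $y$. Suppose that $J\in\J'\cap\J_c$ has right end $b\le y$ and that $y\in\hat J$. Then $U_c$ has no point in $[b,y]$, so $J$ belongs to a right group whose cell contains $y$. The \emph{error} of a right group is the total size of such members $J$, and the error of a left group is defined symmetrically. For each scale, at most two groups have a cell that contains $y$. We bound their errors in two cases, describing right groups only.

First suppose that $y$ is light for the group. Let $h=\lfloor\tau^2\mu(y)/\mu\rfloor$. If $h=0$, the error is at most $\mu(y)<\mu/\tau^2$. Otherwise $y_h$ exists and $y_h\le y$. Only members with $y_h<b\le y$ contribute, so the error is at most $\mu(y)-\mu(y_h)<\mu/\tau^2$.

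Moreover, if $\mu(y)\ge(1-1/\tau)\mu$, then $h\ge\tau^2-\tau$ and $y_h\ge y^*$, so the error is zero. Otherwise, the members of the group that contain $y$ have total size more than $\mu/\tau$. In both situations the error is at most $1/\tau$ times the load of the group at $y$. The errors of the first case therefore sum to at most $2H/\tau$.

Now suppose that $y$ is not light for the group. Members of later classes have length less than $z/\tau^4$, so the error is at most
\[
\mu<\frac{\tau^3}{z}\sum_{J\ni y:\ \tau^4|J|<z}s(J)|J| .
\]
Since the scales are powers of two, the errors of this case sum to at most
\[
\sum_{J\ni y}s(J)|J|\sum_{z>\tau^4|J|}\frac{2\tau^3}{z}\ \le\ \frac{4H}{\tau}.
\]
The total error is at most $6H/\tau$, which proves (iii).
\end{proof}

\subsection{A Single Region}\label{sec:region}

Set $\kappa=20q(K+4q+1)$, $\eta=1/\kappa^2$ and $N=\max\{N_\eta,K+18q\}$.

Fix a region $R=(a,b)$, and write $\delta=\delta_R$ and $\lambda=\lambda_R$. In this section, small and large refer to $\delta$, and the sets $Z_i$ are those of $(R,\delta)$. Let $t_1<\dots<t_{m-1}$ be the own stages of $R$, and put $t_0=a$ and $t_m=b$. Let $A_R$ and $B_R$ be the sets of large items of $S^*_a$ and $S^*_b$. Define
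\[
\reg^*(R)=F(a,b;S^*_a,S^*_b)-\sum_{k=1}^mF(t_{k-1},t_k;S^*_{t_{k-1}},S^*_{t_k}).
\]
The non-empty gaps $(t_{k-1},t_k)$ are the children of $R$, so the sum over all regions telescopes:
\begin{equation}\label{eq:telescope}
\sum_R\reg^*(R)=F^*-f^* .
\end{equation}

A \emph{local plan} for $R$ is a tree as in Definition~\ref{def:plan}, with the following differences. Its root has window $R$ and boundary sets $A_R,B_R$. Its cut points are exactly the own stages of $R$, and a piece that is a child of $R$ has no node. All its thresholds are $\delta$. Its regret, and its charges $\Gamma^R_t$ at the own stages, are defined as before.

\begin{lemma}\label{lem:local}
There is a local plan for $R$ that satisfies \textnormal{(A1)} and has regret at most $\reg^*(R)+\delta\lambda(R)/q$. For every own stage $t$, the set attached to $t$ has the same large items as $S^*_t$, and $\Gamma^R_t$ is contained in the sum of $S^*_t$ and a multiset of small items of total size at most $(4q+3)\delta$.
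\end{lemma}

\begin{proof}
Identify stage $t_k$ with point $k$. Define positions by $\pi_0=0$ and $\pi_k-\pi_{k-1}=\lambda([t_{k-1},t_k]\cap R)$, so that $\pi_m\le2\lambda(R)$. For $x\in\{0,1\}^{[0,m]}$ let
\[
\Psi_i(x)=\sum_{k=1}^mF_i(t_{k-1},t_k;x_{k-1},x_k).
\]

\emph{Defaults and targets.} The \emph{default set} $Y_k$ consists of the large items of $S^*_{t_k}$ and the items $i$ with $t_k\in Z_i$. By (c) it is an $N$-template. We have $Y_0=A_R$ and $Y_m=B_R$. Let $y^i$ be the vector that records the membership of $i$ in $Y_0,\dots,Y_m$.

Call the small items of $S^*_a\cup S^*_b$ \emph{exceptional}. By (d) their total size is at most $4q\delta$. For an exceptional item, let the \emph{target} $x^i$ maximize $\Psi_i$ subject to $x^i_0=x^i_m=0$. For any other item, let $x^i$ record its membership in $S^*_{t_0},\dots,S^*_{t_m}$. Then $x^i$ and $y^i$ agree at $0$ and $m$, and they are equal if $i$ is large. Moreover,
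\begin{equation}\label{eq:target}
F(a,b;A_R,B_R)-\sum_i\Psi_i(x^i)\le\reg^*(R).
\end{equation}
This holds because an exceptional item contributes zero to the left side and a non-negative amount to the right side, while any other item contributes equally to both.

Let $E_i$ be the set of points at which $x^i$ and $y^i$ differ. Then
\begin{equation}\label{eq:who}
k\in E_i\ \Longrightarrow\ i\text{ is small, and }\big(i\in S^*_{t_k}\ \text{ or }\ i\text{ is exceptional}\ \text{ or }\ t_k\in Z_i\big).
\end{equation}
Give the windows of item $i$ the size $s(i)$. By \eqref{eq:who}, (c) and \eqref{eq:prices}, a family that consists of disjoint windows inside each $E_i$ has load at most $H=(K+4q+1)\delta$. A window whose length includes the term $\pi_k-\pi_{k-1}$ contains $k-1$ or $k$. The area of such a family is therefore at most $2H\pi_m\le\Lambda$, where $\Lambda=4H\lambda(R)$.

\emph{Value is bounded by area.} For $E\subseteq(0,m)$, let $v_i(E)$ be the increase in $\Psi_i$ when $y^i$ is flipped at the points of $E$. Each term of $\Psi_i$ involves two consecutive points. Hence $v_i(E)$ is the sum of $v_i$ over the runs of $E$. By taking prefix sums, we also obtain functions $\alpha_i,\gamma_i$ such that $v_i((k,l))=\alpha_i(k)+\gamma_i(l)$ for every window $(k,l)$.

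For a small item $i$ and $P=(k,l)$, let $V_i(P)=\max_{E\subseteq P}v_i(E)$. Then
\begin{equation}\label{eq:area}
V_i(P)=F_i(t_k,t_l;y^i_k,y^i_l)-\sum_{h=k+1}^lF_i(t_{h-1},t_h;y^i_{h-1},y^i_h)\ \le\ s(i)\,|P| .
\end{equation}
To see the inequality, note that the sum is at least the value of the transitions of $Z_i$ from $t_k$ to $t_l$. Since $Z_i$ is optimal under the prices, changing it inside $(t_k,t_l)$ raises this value by at most $s(i)\lambda((t_k,t_l))\le s(i)|P|$.

\emph{Simple windows.} Two windows are \emph{separated} if the right end of one is at most the left end of the other. A window is \emph{positive} for $i$ if $v_i$ is positive on it. It is \emph{simple} for $i$ if it does not contain $\kappa+1$ pairwise separated positive windows. We break $E_i$ into simple windows at a small loss.

Choose a subset of $E_i$ that maximizes $v_i$, and let $J=(k,l)$ be one of its runs. Let $(k_1,l_1),\dots,(k_u,l_u)$, from left to right, be a largest family of separated positive windows in $J$. If $u\le\kappa$, then $J$ is simple.

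Otherwise, removing the points $[l_h,k_{h+1}]$ from $J$ lowers its value by $-\gamma_i(l_h)-\alpha_i(k_{h+1})$, and the losses for different $h\in[u-1]$ add up. Performing all $u-1$ removals leaves the windows $(k,l_1),(k_2,l_2),\dots,(k_u,l)$. All of them are positive, because the optimality of $J$ gives $\alpha_i(k)\ge\alpha_i(k_1)$ and $\gamma_i(l)\ge\gamma_i(l_u)$. Thus the losses sum to at most $v_i(J)\le s(i)|J|$.

We perform only the removals in the cheapest residue class of $h$ modulo $\kappa$, and lose at most $s(i)|J|/\kappa$. Each remaining window contains at most $\kappa$ of the windows $(k_h,l_h)$. It is simple by the maximality of $u$.

Do this for all items and all runs, and drop the windows that are not positive. The result is a family $\J$ of simple windows, in which the windows of item $i$ are separated and lie in $E_i$. By \eqref{eq:area} they have positive lengths, and their total value is at least $\sum_iv_i(E_i)-\Lambda/\kappa$. Apply Lemma~\ref{lem:hierarchy} to $\J$. By (i) and \eqref{eq:area}, the total value $v(\J')$ of the resulting subfamily satisfies
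\begin{equation}\label{eq:kept}
v(\J')\ge\sum_i\big(\Psi_i(x^i)-\Psi_i(y^i)\big)-\Lambda/\kappa-\eta\Lambda .
\end{equation}

\emph{The local plan.} We use the hierarchy of Lemma~\ref{lem:hierarchy}. The boundary sets of each node are the default sets at its ends. To a cut point $k$ of a node $\nu$ we attach the set
\[
Y_k\ \triangle\ \{i:\ k\text{ lies in a window of }i\text{ that belongs to }\J'\text{ and is owned by }\nu\}.
\]
Only small items are flipped. Hence (A1) holds, and the attached sets have the required large items.

An item is reserved at a child of $\nu$ only if one of its windows in $\J'$ is owned by $\nu$ and touches that piece. Thus $\Gamma^R_{t_k}$ is contained in $Y_k$ plus one copy of $i$ for each window $J\in\J'$ of item $i$ with $k\in\hat J$. The small items of $Y_k$ have total size at most $\delta$. The windows with $k\in\hat J\setminus J$ have total size at most $\eta H\le\delta$. The windows with $k\in J$ belong to distinct small items, and by \eqref{eq:who} those outside $S^*_{t_k}$ have total size at most $(4q+1)\delta$. This proves the bound on the charge.

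\emph{The regret.} If no item were flipped, the regrets of the nodes would telescope to $F(a,b;A_R,B_R)-\sum_i\Psi_i(y^i)$. Consider a node $\nu$ and an item $i$, and let $E$ be the union of the windows of $i$ in $\J'$ that $\nu$ owns. On a piece not touched by these windows, flipping $E$ changes nothing.

On a touched piece $P$, the vector $y^i$ flipped on $E$ has the end states prescribed by $\nu$. So the new term $F_i$ of this piece is at least the part of $\Psi_i$ between the ends of $P$, evaluated at the flipped vector. By \eqref{eq:area}, the old term equals the same part of $\Psi_i(y^i)$ plus $V_i(P)$. Hence the flips of $i$ lower the regret of $\nu$ by at least
\[
v_i(E)-\sum_{P\text{ touched}}V_i(P).
\]
All but at most two of the pieces touched by a window $J$ lie inside $J$. They are separated, and each one with $V_i(P)>0$ contains a positive window. As $J$ is simple, it touches at most $\kappa+2$ pieces with $V_i(P)>0$. By (ii) and \eqref{eq:area}, each of them has $V_i(P)\le\eta\,s(i)|J|$.

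Summing over all nodes and items, and using \eqref{eq:kept} and \eqref{eq:target}, the regret is at most
\begin{align*}
F(a,b;A_R,B_R)-\sum_i\Psi_i(y^i)-v(\J')+(\kappa+2)\eta\Lambda
&\le\reg^*(R)+\Big(\frac1\kappa+\frac{\kappa+3}{\kappa^2}\Big)\Lambda\\
&\le\reg^*(R)+\frac{5\Lambda}{\kappa}
=\reg^*(R)+\frac{\delta\lambda(R)}{q}.\qedhere
\end{align*}
\end{proof}

\subsection{General Instances}\label{sec:general}

It remains to join the local plans.

\begin{lemma}\label{lem:plan}
There is an $N$-admissible plan of regret at most $F^*-(1-\epsilon)\OPT$.
\end{lemma}

\begin{proof}
Take the local plans of Lemma~\ref{lem:local}. Each child $R'$ of a region $R$ is a piece of one node in the local plan of $R$. Attach the local plan of $R'$ to that node. This gives a plan. By \eqref{eq:telescope} and Lemmas~\ref{lem:slack} and~\ref{lem:total-price}, its regret is at most
\[
F^*-f^*+\frac2q\,\OPT\ \le\ F^*-\Big(1-\frac7{q-1}\Big)\OPT\ \le\ F^*-(1-\epsilon)\OPT .
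\]

To check admissibility, consider a region $R$ with threshold $\delta$ and a child $R'$ with threshold $\delta'$. Let $t$ be an end of $R'$. The set that the local plan of $R$ uses at $t$ is either an attached set or one of $A_R,B_R$. It has the same $\delta'$-large items as $S^*_t$. By (d), (a) and Lemma~\ref{lem:local}, its $\delta'$-small items have total size at most
\[
2q\delta'+(4q+3)\delta\le\tfrac52\,q\delta' .
\]
If $t$ is an own stage of $R$, the same bound holds for the $\delta'$-small items of $\Gamma^R_t$.

The items reserved at the root of the local plan of $R'$ are exactly the $\delta'$-small items of the sets used at the two ends of $R'$. Thus (A1) holds, and these items have total size at most $5q\delta'$.

Next, consider a node in the local plan of $R$ whose window contains $R'$. This window also contains an own stage of $R$, and hence an end of $R'$ that is an own stage. So the reserved set of the node is counted in $\Gamma^R_t$ for one of the two ends $t$ of $R'$. The reserved sets of all such nodes within the local plan of $R$ therefore have total size at most $5q\delta'$.

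Thus the step from $R$ to $R'$ adds $\delta'$-small items of total size at most $10q\delta'$ to the charges inside $R'$. For a stage $t$, sum this over the regions that contain $t$. By (a), the total is at most $11q\,\delta(t)$. Together with Lemma~\ref{lem:local}, this shows that $\Gamma_t$ is contained in the sum of $S^*_t$ and a multiset of $\delta(t)$-small items of total size at most $(15q+3)\delta(t)\le18q\,\delta(t)$. Now (A2) follows from (b), (c) and the feasibility of $S^*_t$.
\end{proof}

Lemmas~\ref{lem:dp} and~\ref{lem:plan} together prove Theorem~\ref{thm:main}.

\section{Hardness Results}\label{sec:hardness}

In this section we show that the bounds on the skew and on the number of bins are both needed. The two reductions use only rigid items, as defined in Section~\ref{sec:definition}.

In the Generalized Assignment Problem (GAP) there are jobs $h\in[n]$ and machines $k\in[m]$ with integer capacities $W_k$. Assigning job $h$ to machine $k$ uses a positive integer amount $a_{hk}$ of its capacity and earns $v_{hk}$. Each job is assigned at most once, and the goal is to maximize the total earnings.

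\begin{lemma}\label{lem:gap}
There is an approximation preserving reduction from GAP to stationary $2$-GMK with one bin per constraint.
\end{lemma}

\begin{proof}
Let $T=n+m$, and let $M>nm+\sum_{h,k}a_{hk}$ be an integer. For each pair $(h,k)$ create a rigid item with interval $[h,n+k]$, value $v_{hk}$, and weights $w_1=M^h$ and $w_2=a_{hk}M^{m-k}$. At stage $h\le n$ the first constraint has capacity $2M^h-1$. At stage $n+k$ the second constraint has capacity $(W_k+1)M^{m-k}-1$. All other capacities are large enough for all the items.

The chosen items present at stage $h$ are those of jobs $h'\le h$. Those with $h'<h$ have total first weight less than $M^h$. So this stage says exactly that job $h$ is assigned at most once. The chosen items present at stage $n+k$ are those of machines $k'\ge k$. Those with $k'>k$ have total second weight less than $M^{m-k}$. So this stage says exactly that machine $k$ is not overloaded. The feasible solutions of the two instances therefore correspond and have equal values.
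\end{proof}

GAP is APX-hard (see~\cite{CG}), so Theorem~\ref{thm:skew} follows from Lemma~\ref{lem:gap}.

For the second result we use a theorem of Guruswami et al.~\cite{GLRSW}. Under ETH there is a constant $\gamma>0$ such that no algorithm with running time $f(k)\cdot n^{O(1)}$, for a computable $f$, solves the following problem. Given a binary constraint satisfaction instance with $k$ variables over $[n]$, distinguish the case that it is satisfiable from the case that every assignment violates a $\gamma$ fraction of the constraints.

We first put the instance in a normal form, at the cost of a smaller constant $\gamma$. Merging parallel constraints and rounding their multiplicities bounds the number of constraints in terms of $k$. The expander replacement of~\cite{PY} makes the degrees bounded. Next, add for each constraint a variable that ranges over its satisfying pairs, and replace the constraint by two equalities that compare the coordinates of this pair with the original variables. Finally, repeat values so that all alphabets have a common size, again denoted by $n$, and write each equality as two inequalities.

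In the resulting \emph{normal form}, each variable occurs in at least one and at most $O(1)$ constraints. Each constraint reads $g(x)+g'(x')\le n$, for distinct variables $x,x'$ and functions $g,g':[n]\to[0,n]$.

\begin{lemma}\label{lem:csp}
An instance in normal form with $m$ constraints can be mapped, in time $m^{O(m)}n^{O(1)}$, to a stationary $1$-GMK instance and a number $k=\Theta(m)$ with the following properties. If the instance is satisfiable, the optimum is at least $9k$. If every assignment violates at least $\gamma m$ constraints, the optimum is at most $(9-\Omega(\gamma))k$.
\end{lemma}

\begin{proof}
We first restate the instance. A \emph{slot} $\sigma$ has a function $g_\sigma:[n]\to[0,n]$ and receives a label $a_\sigma\in[n]$. The slots are arranged in \emph{chains}, along which the labels must be non-decreasing. They are also paired into \emph{tests}, each joining two different chains. A test $(\sigma,\tau)$ passes if $g_\sigma(a_\sigma)+g_\tau(a_\tau)\le n$. In particular, a test can express $a_\sigma\le a_\tau$.

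For each variable create two chains. The first has an opening slot, one slot for each constraint of the variable, and a closing slot. The second has two slots. One test bounds the closing label from above by the first label of the second chain. Another bounds the last label of the second chain from above by the opening label. This cycle of inequalities forces all labels of the variable to be equal. Each constraint becomes a test between its two slots. Number the tests $1,\dots,k$. There are $2k$ slots.

\emph{Stages.} Lay out the chains from left to right, with a \emph{separator} stage between consecutive chains. Each slot gets a \emph{core} of $n+2$ stages, numbered $0,\dots,n+1$ in the direction of the other slot of its test. Between consecutive cores of a chain there is a \emph{joint} of $n$ stages, numbered $1,\dots,n$ from left to right.

\emph{Items.} Let $M=16k$, $W=(n+1)(2M)^k$ and $\omega_e=(n+1)2^{k-e}$ for $e\in[k]$.
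\begin{itemize}
\item For each slot $\sigma$ and $a\in[n]$ there is a \emph{main} item of weight $2W+g_\sigma(a)$ and value $3$. It occupies the core of $\sigma$, stages $a+1,\dots,n$ of the preceding joint, and stages $1,\dots,a$ of the following joint, where these joints exist.
\item For each slot $\sigma$ and $y\in[0,n]$ there is an \emph{auxiliary} item of weight $W+n-y$ and value $1$. It occupies stages $0,\dots,y$ of the core of $\sigma$.
\item For each test $e=(\sigma,\tau)$ and $y\in[0,n]$ there are $M^e$ \emph{test} items of weight $\omega_e$ and value $M^{-e}$. They extend from stage $y+1$ of the core of $\sigma$ to stage $n-y+1$ of the core of $\tau$.
\end{itemize}

\emph{Bins.} Every stage other than a separator has a \emph{big} bin of capacity $3W+n$. For each test $e$, every stage outside the two cores of $e$ has $M^e$ bins of capacity $\omega_e$. Main and auxiliary items fit only in the big bin.

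Suppose the instance is satisfiable, and label the slots accordingly. For each slot $\sigma$, take the main item $a_\sigma$ and the auxiliary item $g_\sigma(a_\sigma)$. For each test $e=(\sigma,\tau)$, take its $M^e$ items with $y=g_\sigma(a_\sigma)$. In the two cores of $e$ they meet no auxiliary item, and they fit in the big bin because $M^e\omega_e\le W$. Elsewhere they use their own bins. The value is $9k$.

Conversely, consider any feasible solution. Call a slot \emph{full} if both a main item and an auxiliary item of it are taken. A slot that is not full earns at most $3$. A full slot $\sigma$ has exactly one item of each kind, say $a_\sigma$ and $y_\sigma$, and earns $4$. The capacity of the big bin forces $y_\sigma\ge g_\sigma(a_\sigma)$, and at stage $y_\sigma$ of the core this bin has no room for a test item. Two main items cannot share a stage, so the labels of consecutive full slots of a chain are non-decreasing.

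At any stage, the bins of other tests can hold at most $\sum_{e'<e}M^{e'}2^{e-e'}\le4M^{e-1}$ items of test $e$. All items of $e$ pass through a common separator, so they earn at most $1+4/M$. Say that $e=(\sigma,\tau)$ \emph{fails} if both slots are full and $g_\sigma(a_\sigma)+g_\tau(a_\tau)>n$. In this case $y_\sigma+y_\tau>n$, so every item of $e$ occupies stage $y_\sigma$ of the core of $\sigma$ or stage $y_\tau$ of the core of $\tau$. A failed test therefore earns at most $8/M$.

Let $z$ be the number of slots that are not full plus the number of failed tests. The value is at most $9k-z+\frac12$. A variable whose slots are all full and whose two cycle tests pass has a single label. Assign it this label, and assign the other variables arbitrarily. Since the degrees are bounded, $O(z)$ constraints are violated. If every assignment violates at least $\gamma m$ constraints, then $z\ge1$ and $z=\Omega(\gamma k)$, and the value is at most $9k-z/2$.
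\end{proof}

By Lemma~\ref{lem:csp}, a PTAS would distinguish the two cases in time $m^{O(m)}n^{O(1)}$. Under ETH this contradicts~\cite{GLRSW}, which proves Theorem~\ref{thm:bins}.

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Consider the runs of the schedules in an optimal solution. A run $J$ of item $i$ has size $s(J)=s(i)$ and value $f_i(J)$. By optimality these values are non-negative, and they sum to $\OPT$. Deleting runs preserves feasibility.

For a stage $t$, let $h_t(x)=\sum_{J\ni t}\min\{s(J),x\}$, and let $e_t$ be the largest $x\ge0$ with $h_t(x)\ge qx$. Then $e_t\le s(I)$, and by continuity
\begin{equation}\label{eq:h}
h_t(x)\le qx\qquad\text{for all }x\ge e_t .
\end{equation}

\emph{Creating slack.} We find a family $\mathcal C$ of runs, of value at most $\frac4{q-1}\OPT$, whose total size at each stage $t$ is at least $e_t$.

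Start with $\mathcal C=\emptyset$. The \emph{shortage} of a stage $t$ is $e_t$ minus the total size of the runs of $\mathcal C$ through $t$. While some shortage is positive, pick a stage $t$ with the largest shortage $x$. Since $x\le e_t$,
\[
\sum_{J\ni t,\ J\notin\mathcal C}\min\{s(J),x\}
\ \ge\ \frac{x}{e_t}\sum_{J\ni t,\ J\notin\mathcal C}\min\{s(J),e_t\}
\ \ge\ \frac{x}{e_t}(qe_t-e_t)=(q-1)x .
\]
Each run in this sum pays $y\cdot\min\{s(J),x\}$, where $y\ge0$ is the largest number for which the total payment of no run exceeds its value. Add to $\mathcal C$ one of these runs whose total payment now equals its value. Summing over all iterations gives $\sum xy\le\OPT/(q-1)$.

When no shortage is positive, scan $\mathcal C$ in reverse order of insertion, and remove each run whose removal creates no positive shortage.

Fix an iteration with parameters $t,x,y$, and let $\mathcal C_0$ be the family at its start. Consider the surviving runs that pay in this iteration. All of $\mathcal C_0$ was present when such a run was scanned. So the run contains a witness stage $t'$ at which $\mathcal C_0$ and the other survivors together have size less than $e_{t'}$.

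Among these runs with witness at most $t$, take one with the largest witness $t'$. The others all contain $t'$. Their total size is less than the shortage of $t'$ with respect to $\mathcal C_0$, which is at most $x$. Hence the runs with witness at most $t$ pay at most $2xy$ in total, and the same holds on the other side. Each survivor has paid exactly its value, so the survivors have value at most $4\sum xy\le\frac4{q-1}\OPT$.

Delete the survivors from the solution. This frees capacity at least $e_t/\rho$ in each constraint of each stage $t$.

\emph{Choosing thresholds.} For $\sigma\in[0,q-1]$, let $\delta_k=G^{qk+\sigma}$ for $k\ge1$. Call a run $J$ \emph{bad} if $\delta_k\le\min_{t\in J}e_t<G\delta_k$ for some $k$. Each run is bad for at most one $\sigma$. Fix $\sigma$ so that the bad runs have value at most $\OPT/q$, and delete them as well. The remaining solution is $(S^*_t)$, and its value is as claimed. Let $\delta(t)$ be the largest $\delta_k$ with $G\delta_k\le e_t$, or $0$ if there is none.

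Property (a) is immediate. Property (b) follows from $e_t/\rho\ge G\delta(t)/\rho$ and the choice of $G$.

For (c), if $\delta(t)>0$ then $e_t<G^{q+1}\delta(t)$. By \eqref{eq:h}, $h_t(\delta(t))\le h_t(G^{q+1}\delta(t))\le K\delta(t)$, which gives both bounds. If $\delta(t)=0$ then $e_t<G^{2q}$, so $|S^*_t|\le h_t(1)\le h_t(G^{2q})\le K$.

For (d), let $\delta=\delta(t')>\delta(t)$, so that $e_t<G\delta$. A remaining run through $t$ is not bad, and hence contains a stage $t''$ with $e_{t''}<\delta$. It therefore contains the nearest such stage on the left of $t$ or the nearest such stage on the right of $t$, where $t$ itself is allowed. At each of these two stages, \eqref{eq:h} bounds the total size of the runs of $\delta$-small items by $q\delta$.
\end{proof}

\end{document}
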